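\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\go}{{\mathring g}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\ext}{{\rm d}}
\newcommand{\Vol}{\ext{\rm Vol}}
\newcommand{\bj}{\bar\jmath}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\En}{En}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Higher conformal Yang--Mills equations]
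{Higher conformal Yang--Mills equations\\ by completing the square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover, Latini, Waldron and Zhang proved that smooth solutions of the
Yang--Mills boundary problem on a conformally compact manifold are
obstructed by a conformally invariant current, and that this current is
the gradient of the log coefficient of the regulated action. We give a
short proof, for every conformally compact structure and every vector
bundle. The energy is constructed first, by a Hamilton--Jacobi recursion.
It then allows the Lagrangian to be written as a square, plus a total
derivative, plus a simple pole. Existence and uniqueness of asymptotic
solutions, the Gau\ss\ law, and the variational property of the
obstruction all follow from this decomposition and its analog for the
current. We also recover the holographic formula for the energy and the
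explicit Poincar\'e--Einstein formul\ae.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connection $A$ with curvature $F$, on a vector bundle over a Riemannian
manifold, has Yang--Mills action
\begin{equation}\label{action}
S[A]=-\frac14\int\Vol(g)\,\Tr F^2\,,\qquad F^2:=F_{ab}F^{ab}\,.
\end{equation}
This is conformally invariant only in dimension four. A six dimensional
substitute was found in~\cite{GPS}, and for abelian connections the
operators of~\cite{BG} supply one in each higher even dimension. The main
result of Gover, Latini, Waldron and Zhang~\cite{GLWZ} does the same for
arbitrary connections, by solving the Yang--Mills equations asymptotically
on a conformally compact manifold of one dimension more. Our purpose is to
give a simpler proof of that result. We state it in four parts,
Theorems~\ref{exist}--\ref{PE}.

Let $M$ be a compact $d$-manifold with boundary $\Sigma$. A
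{\it conformally compact structure} $(M,\cc,\sigma)$ consists of a
conformal class $\cc$ and a weight one density~$\sigma$ that is
represented, for each $g\in\cc$, by a defining function $r$ for~$\Sigma$.
The interior then carries the metric $\go=r^{-2}g$. For a connection $A$ on
a vector bundle $\cV M$, the Yang--Mills equations of $\go$ are the
vanishing of the weight $-1$ current
\begin{equation}\label{current}
j_b[A]:=r\nabla^aF_{ab}-(d-4)n^aF_{ab}
=r^{d-3}\nabla^a\big(r^{4-d}F_{ab}\big)\,,\qquad n:=\ext r\,.
\end{equation}
The pullback $\bar A$ of $A$ to $\cV\Sigma:=\cV M|_\Sigma$ is its
{\it boundary condition}. The {\it magnetic problem} is the following.

\begin{problem}
Given $\bar A$, find a smooth connection $A$ with this boundary condition
whose current vanishes along $\Sigma$ to the highest possible order.
\hfill$\blacksquare$
\end{problem}

\noindent
For $d\geq4$, one calls $A$ {\it asymptotically Yang--Mills} if
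$j[A]=\sigma^{d-4}k$ with $k$ smooth. The restriction $\bar k:=k|_\Sigma$,
which has weight $3-d$, is the {\it obstruction current}.

\begin{theorem}\label{exist}
Let $(M^d,\cc,\sigma)$ be conformally compact and let $\bar A$ be any
connection on $\cV\Sigma$. If $d=3$, it is the boundary condition of a
connection with $j[A]=\cO(\sigma^\infty)$. If $d\geq4$, it is the boundary
condition of an asymptotically Yang--Mills connection, and any two of these
obey
$$
\nabla^{\tilde A}=U^{-1}\circ\nabla^A\circ U+\cO(\sigma^{d-3})
$$
for an automorphism $U$ of $\cV M$ with $U|_\Sigma={\rm Id}$. The current
$\bar k$ is tangential and depends only on $(M,\cc,\sigma,\bar A)$.
\end{theorem}

A {\it regulator} is a positive weight one density $\tau$. Let
$S^\varepsilon[A]$ be the action~\eqref{action} of the metric $\go$ over
the region $\sigma/\tau>\varepsilon$. Its divergences are described by the
function $I^2$ and by the {\it Laplace--Robin operator} $I.D$, which maps
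densities of weight $w$ to densities of weight $w-1$:
\begin{equation}\label{ID}
I^2:=|n|^2+2r\rho\,,\qquad
I.D:=(d+2w-2)(\nabla_n+w\rho)-r(\Delta+wJ)\,.
\end{equation}
Here $J$ is the trace of the Schouten tensor $P$ of $g$, and
$\rho:=-\frac1d(\Delta+J)r$. The scalar curvature of $\go$ is
$-d(d-1)I^2$, and $I^2>0$ near $\Sigma$. There we set
$\cD:=-\frac1{I^2}\,I.D$.

\begin{theorem}\label{expansion}
Let $d\geq5$. For every smooth connection $A$ on $\cV M$,
$$
S^\varepsilon[A]=\sum_{\ell=1}^{d-5}\frac{v_\ell}{\ell\,\varepsilon^\ell}
+v_0\log\frac1\varepsilon+S^{\rm ren}[A]+\cO(\varepsilon)\,,
$$
where $v_\ell=\int_\Sigma\Vol(\bar g)\,Q_\ell$ and
\begin{equation}\label{Q}
Q_\ell:=\frac{(\ell+3)!}{(d-5-\ell)!\,(d-2)!}\,\sqrt{I^2}\;
\cD^{\,d-5-\ell}\Big(\frac{-\Tr F^2}{4I^2\tau^\ell}\Big)\Big|_\Sigma\,.
\end{equation}
In particular the weight $1-d$ density $Q:=Q_0$ and the energy
$\En[A]:=v_0$ do not depend on the regulator.
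\end{theorem}

The central statement ties the energy to the obstruction.

\begin{theorem}\label{gradient}
Let $d\geq5$. The energy of an asymptotically Yang--Mills connection is a
local functional $\overline{\En}[\bar A]$ of its boundary condition alone.
For any smooth family $\bar A_t$ through $\bar A$, with velocity $\alpha$
at $t=0$,
$$
\frac{\ext}{\ext t}\,\overline{\En}[\bar A_t]\Big|_{t=0}
=\int_\Sigma\frac{\Vol(\bar g)}{\sqrt{I^2}}\,
\Tr\big(\bar k^a\alpha_a\big)\,.
$$
\end{theorem}

The structure is {\it asymptotically Poincar\'e--Einstein} if the
trace-free Schouten tensor of $\go$ is $\cO(\sigma^{d-3})$, with the usual
normalization $I^2|_\Sigma=1$. Write $\bj_b:=\bar\nabla^a\bar F_{ab}$.

\begin{theorem}\label{PE}
Let $(M^d,\cc,\sigma)$ be asymptotically Poincar\'e--Einstein with
$d\geq5$, and let $A$ be asymptotically Yang--Mills. Then $\overline{\En}$
and $\bar k$ depend only on $\bar A$ and the conformal class of~$\Sigma$.
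Both vanish when $d$ is even. When $d=5$, we have $\bar k=\bj$ and
$Q=-\frac14\Tr\bar F^2$. When $d=7$,
\begin{align*}
\bar k_b&=\tfrac12\bar\nabla^a\big(\bar\nabla_{[a}\bj_{b]}
-4\bar P_{[a}{}^c\bar F_{b]c}-\bar J\bar F_{ab}\big)
+\tfrac14[\bj^a,\bar F_{ab}]\,,\\[1mm]
Q&=-\tfrac1{32}\bar\Delta\Tr\bar F^2
-\tfrac18\Tr\big(\bj^{\,2}-\bar J\bar F^2
+2\bar F^{ab}\bar\nabla_{[a}\bj_{b]}
-4\bar F^{ab}\bar P_a{}^c\bar F_{bc}\big)\,.
\end{align*}
\end{theorem}

These statements cover Theorems 1.2, 1.6, 1.9--1.11 and 4.1 and
Corollary~4.2 of~\cite{GLWZ}; see Remark~\ref{sign} for a sign
in~\eqref{Q}. The further topics of that paper (electric data, log
solutions, properties of $S^{\rm ren}$ and boundary operators) are not
needed and are not treated here.

\smallskip

The original proof starts from the bulk equation. One induction solves it
while controlling its normal component, and a second gives uniqueness up to
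gauge. Uniqueness shows that $\bar k$ and $\En$ depend only on $\bar A$.
The two are then related by varying the regulated action along families of
solutions, using the distributional calculus of~\cite{GW}. The explicit
formul\ae\ rest on a long series of hypersurface identities for normal
derivatives of curvatures.

We reverse this order. A recursion that involves no bulk connection produces
gauge invariant functionals $\cE$ and $W$ of connections on $\Sigma$, the
latter a Laurent series in $r$. For {\it every} bulk connection, the action
per unit $r$ is then
$$
(\text{a square})+\frac{\ext W}{\ext r}+\frac{\cE}{r}\,,
$$
and the current has a matching decomposition; see
Proposition~\ref{square}. The asymptotic Yang--Mills condition thereby
becomes a first order equation with no singularity at $r=0$. The energy is
seen to be $\cE(\bar A)$ and the obstruction to be its gradient. No
constraint has to be propagated, no family of bulk solutions is varied, and
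uniqueness is a by-product rather than an ingredient. The case $d=7$ is the
first nontrivial step of the recursion. Apart from textbook facts, the only
results quoted are those on Poincar\'e--Einstein normal forms stated in
Section~\ref{PEsec}, which are also used in~\cite{GLWZ}.

Completing a Lagrangian to a square with a Hamilton--Jacobi function is
classical~\cite{Car}. The Hamilton--Jacobi equation was brought into
holographic renormalization by de Boer, Verlinde and Verlinde~\cite{dBVV};
see~\cite{MM} for vector fields, and~\cite{Pap} for the shifted momentum
called $Z$ below. Our contribution is to turn this device into a complete
proof of the above theorems. For Einstein metrics, the principle that the
obstruction is the gradient of the anomaly is due to~\cite{dHSS,GH}, and
for harmonic maps to~\cite{Ber}. The collar coordinates that we use, and
the idea of Section~\ref{holo}, come from the treatment by Juhl and
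{\O}rsted~\cite{JO} of the volume formul\ae\ of~\cite{GW}. We merely
replace their meromorphic continuation by a Laurent coefficient.

Temporal gauge expansions on Poincar\'e--Einstein manifolds already appear
in~\cite[Section~7.1]{GLWZ}. The closest later work is that of
Jiang~\cite[Theorem~2.1]{Jiang}. For the explicit collar of an even
dimensional {\it Einstein} boundary, it gives a short derivation of the
obstruction and the first variation, using, as we do, that a derivative has
no residue. That argument keeps the original order: it solves the second
order equation, propagates the constraint, and varies the solution. It does
not address other boundary metrics or general conformally compact
structures. Further formul\ae\ for the higher Yang--Mills equations are
given in~\cite{BGKW,GM}.

\subsection{Conventions}

All data are smooth up to $\Sigma$, and $\cV M$ is any real or complex
vector bundle. Bars mark quantities intrinsic to $\Sigma$, brackets on
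indices denote unit weight antisymmetrization, and
$\Delta=\nabla^a\nabla_a$. A density of weight $w$ is represented for each
$g\in\cc$ by a function, which is multiplied by $\Omega^w$ when $g$ is
replaced by $\Omega^2g$. A regulator $\tau$ singles out the metric $g$ for
which $\tau=1$, and then $r=\sigma/\tau$.

We write $\cO(r^p)$ for $r^p$ times a smooth quantity. Such a quantity has a
formal Laurent series at $r=0$, and we use the same notation for formal
series starting at order $p$ or later. The coefficient of $r^{-1}$ is
denoted $\res$. It vanishes on $r$-derivatives.

\section{The Yang--Mills Equation in a Collar}\label{collar}

Fix a regulator and put $m:=d-4$. The flow of $n^a/|n|^2$ identifies a
neighborhood of $\Sigma$ with $[0,r_0)\times\Sigma$. In coordinates
$(x^0=r,x^i)$,
$$
g=N^2\ext r^2+h_{ij}(r,x)\,\ext x^i\ext x^j\,,\qquad
N=|n|^{-1}\,,\qquad \mu:=\sqrt{\det g}=N\sqrt{\det h}\,.
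$$
In particular $\mu\,\ext x=\Vol(\bar g)/\sqrt{I^2}$ along $\Sigma$.

\subsection{Paths of Connections}

Parallel transport by $A$ along the $r$-lines identifies $\cV M$ over the
collar with the pullback of $\cV\Sigma$. In this {\it temporal gauge}, $A$
is a path $A(r)$ of connections on $\cV\Sigma$ with $A(0)=\bar A$. The
components $F_{ij}$ are the curvature of $A(r)$, and $F_{0i}=A'_i$, where a
prime is the total $r$-derivative. Conversely, by a partition of unity,
every smooth path arises for small $r$ from a connection on $\cV M$.

Velocities of paths are $\End\cV\Sigma$-valued one-forms $\alpha$. They
pair nondegenerately with $\End\cV\Sigma$-valued vector densities $\Pi$ by
$$
\langle\Pi,\alpha\rangle:=-\int_\Sigma\Tr(\Pi^i\alpha_i)\,\ext x\,.
$$
Define an $r$-dependent isomorphism $\gamma$ from the former to the latter,
and an $r$-dependent functional $V$ of connections $B$ on $\cV\Sigma$, by
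$$
(\gamma\alpha)^i:=r^{-m}\mu N^{-2}h^{ij}\alpha_j\,,\qquad
V(B):=-\frac14\int_\Sigma r^{-m}\mu\,\Tr(F_{ij}F^{ij})\,\ext x\,,
$$
where $F$ is the curvature of $B$ and indices are raised with $h$. The
bilinear form $\langle\gamma\alpha,\beta\rangle$ is symmetric; we do not
need it to be definite. Note that
\begin{equation}\label{orders}
\gamma^{-1}=\cO(r^m)\,,\qquad V=\cO(r^{-m})\,.
\end{equation}
The gradient $\delta\Phi$ of a functional $\Phi$ is defined by
$\partial_t\Phi(B+t\alpha)|_{t=0}=\langle\delta\Phi(B),\alpha\rangle$.
Write $D$ for coordinate derivatives coupled to the connection at hand, so
$D_i=\partial_i+[B_i,\,\cdot\,]$. The variation of $F_{ij}$ is
$2D_{[i}\alpha_{j]}$, and hence
\begin{equation}\label{dV}
(\delta V)^j=-D_i\big(r^{-m}\mu F^{ij}\big)\,.
\end{equation}

Up to a constant, $S^\varepsilon[A]=\int_\varepsilon^{r_0}L\,\ext r$, where
\begin{equation}\label{L}
L=-\frac14\int_\Sigma r^{-m}\mu\,\Tr F^2\,\ext x
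=\tfrac12\langle\gamma A',A'\rangle+V(A)\,.
\end{equation}
By~\eqref{current} and the coordinate formula for the divergence of a
two-form,
$$
\cJ^b:=r^{-m-1}\mu\,g^{bc}j_c[A]=D_a\big(r^{-m}\mu F^{ab}\big)\,.
$$
The tangential and normal parts of this, whose vanishing are the Amp\`ere
and Gau\ss\ laws, read
\begin{equation}\label{J}
\cJ^\top=(\gamma A')'-\delta V(A)\,,\qquad
\cJ^0=-D_i(\gamma A')^i\,.
\end{equation}
Thus $A$ is asymptotically Yang--Mills exactly when $\cJ$ has at most a
simple pole, and then
\begin{equation}\label{resJ}
\res\cJ^b=\mu|_\Sigma\,\bar k^b\,.
\end{equation}

\subsection{Local Functionals}

Let $\mathscr L$ be the space of gauge invariant functionals of $B$ that
are integrals over $\Sigma$ of a polynomial, with smooth coefficients, in
$B-B_0$ and finitely many of its derivatives. The reference connection
$B_0$ is immaterial. The Laurent coefficients of $V$ lie in $\mathscr L$.
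We use three elementary properties of any $\Phi\in\mathscr L$.
\begin{enumerate}
\item[(a)] The gradient $\delta\Phi$ is a differential polynomial in $B$,
by integration by parts, and it is gauge equivariant because $\Phi$ is
invariant. So if also $\Psi\in\mathscr L$, the Laurent coefficients of
$\langle\delta\Phi,\gamma^{-1}\delta\Psi\rangle$ lie in $\mathscr L$.
\item[(b)] $D_i(\delta\Phi)^i=0$. Indeed, invariance under $\exp(tu)$ gives
$\langle\delta\Phi,Du\rangle=0$ for every endomorphism field $u$.
\item[(c)] The Hessian
$H_\Phi\alpha:=\partial_t\delta\Phi(B+t\alpha)|_{t=0}$ is symmetric, since
$\langle H_\Phi\alpha,\beta\rangle
=\partial_s\partial_t\Phi(B+t\alpha+s\beta)|_{s=t=0}$.
\end{enumerate}
These extend termwise to formal Laurent series with coefficients
in~$\mathscr L$. Such a series is evaluated on a path by substituting the
Taylor series of the path. The symbol $\partial_r$ will denote its
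derivative at fixed $B$.

\section{The Boundary Problem and its Asymptotics}\label{core}

\subsection{Completing the Square}

The Hamilton--Jacobi equation of~\eqref{L} can be integrated term by term,
except for one multiple of $1/r$. That term will be the energy.

\begin{lemma}\label{HJlemma}
Let $d\geq3$. There are a unique $\cE\in\mathscr L$ and a unique formal
series $W=\sum_{p\geq1-m}r^pW_p$, with $W_p\in\mathscr L$ and $W_0=0$, such
that
\begin{equation}\label{HJ}
\partial_rW+\frac{\cE}{r}
=V-\tfrac12\langle\delta W,\gamma^{-1}\delta W\rangle\,.
\end{equation}
If $d\leq4$, then $\cE=0$.
\end{lemma}

\begin{proof}
The coefficient of $r^{p-1}$ on the left is $pW_p$ if $p\neq0$, and $\cE$
if $p=0$. By~\eqref{orders}, a term on the right containing $W_q$ has order
at least $q+m+(1-m)=q+1$. So the coefficient of $r^{p-1}$ on the right
involves only the $W_q$ with $q\leq p-2$, and it vanishes for $p<1-m$.
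Hence~\eqref{HJ} defines the unknowns one after another, and they lie in
$\mathscr L$ by~(a). If $d\leq4$, then $0<1-m$, so $\cE=0$.
\end{proof}

Let $H$ be the Hessian of $W$. Since $W=\cO(r^{1-m})$, we have
\begin{equation}\label{regular}
\gamma^{-1}\delta W=\cO(r)\,,\qquad H\gamma^{-1}=\cO(r)\,.
\end{equation}

\begin{proposition}\label{square}
For any path $A(r)$, put $Z:=\gamma A'-\delta W(A)$. Then, as formal
Laurent series and with all functionals evaluated on $A(r)$,
\begin{align}
L&=\tfrac12\langle Z,\gamma^{-1}Z\rangle+\big(W(A)\big)'+\frac{\cE}{r}\,,
\label{sqL}\\
\cJ^\top&=Z'+H\gamma^{-1}Z-\frac{\delta\cE}{r}\,,\label{sqA}\\[1mm]
\cJ^0&=-D_iZ^i\,.\label{sqG}
\end{align}
\end{proposition}

\begin{proof}
Expanding the square and using~\eqref{HJ},
$$
\tfrac12\langle Z,\gamma^{-1}Z\rangle
=\tfrac12\langle\gamma A',A'\rangle-\langle\delta W,A'\rangle
+V-\partial_rW-\frac\cE r\,.
$$
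This is~\eqref{sqL}, because
$(W(A))'=\partial_rW+\langle\delta W,A'\rangle$. By~(c), the gradient
of~\eqref{HJ} is
$$
\partial_r\delta W+\frac{\delta\cE}{r}=\delta V-H\gamma^{-1}\delta W\,.
$$
Inserting this in $(\gamma A')'=Z'+\partial_r\delta W+HA'$ and
using~\eqref{J} gives~\eqref{sqA}. Finally,~\eqref{sqG} follows
from~\eqref{J} and~(b).
\end{proof}

\subsection{The Magnetic Problem}

\begin{corollary}\label{firstorder}
Let $d\geq4$. A connection is asymptotically Yang--Mills if and only if $Z$
has no pole, that is, if and only if
\begin{equation}\label{flow}
A'=\gamma^{-1}\delta W(A)+\cO(r^m)\,.
\end{equation}
In that case
\begin{equation}\label{residues}
\res L=\cE(\bar A)\,,\qquad
\res\cJ^\top=-\delta\cE(\bar A)\,,\qquad \res\cJ^0=0\,.
\end{equation}
\end{corollary}

\begin{proof}
If $Z$ has a pole of order $p\geq1$, then by~\eqref{regular}
and~\eqref{sqA} the term $Z'$ gives $\cJ^\top$ a pole of order $p+1\geq2$.
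If $Z$ has no pole, then neither does any term containing $Z$
in~\eqref{sqL}--\eqref{sqG}; for~\eqref{sqL} this uses $m\geq0$. So $\cJ$
has at most a simple pole, and~\eqref{residues} holds because $(W(A))'$ has
no residue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
Write $A=\bar A+\sum_{\ell\geq1}r^\ell A^{(\ell)}$. By~\eqref{regular}, the
coefficient of $r^{\ell-1}$ in the equation $A'=\gamma^{-1}\delta W(A)$
expresses $\ell A^{(\ell)}$ in terms of earlier coefficients. So this
equation has a formal solution, which by Borel's lemma is the Taylor series
of a smooth path. For this path $Z=0$, and hence $\cJ^0=0$ and
$\cJ^\top=-\delta\cE/r$ to all orders. This proves existence for $d\geq4$,
and also for $d=3$, where $\cE=0$.

For $d\geq4$, the same recursion shows that~\eqref{flow} determines $A(r)$
from $\bar A$ modulo $r^{m+1}=r^{d-3}$. So two solutions agree to this
order when each is put in its own temporal gauge. The two gauges differ by
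a path of automorphisms $U(r)$ with $U(0)={\rm Id}$. Replacing it by
$U(r\chi(r))$, for a cut-off $\chi$ equal to one near zero, extends it
to~$M$. The claims about $\bar k$ follow from~\eqref{resJ}
and~\eqref{residues}.
\end{proof}

\section{Divergences and Energies}

\subsection{The Holographic Formula}\label{holo}

\begin{proof}[Proof of Theorem~\ref{expansion}]
By~\eqref{L}, $L$ differs from $\sum_{\ell=0}^{d-5}v_\ell\,r^{-\ell-1}$ by
a smooth function, where $v_\ell:=\res(r^\ell L)$. Integration gives the
expansion, and it remains to compute $v_\ell$.

From $\Delta^{\go}=r^2\Delta-(d-2)r\nabla_n$ and the Leibniz rule,
$$
r^{w-1}\Delta^{\go}(r^{-w}f)=r\Delta f-(d+2w-2)\nabla_nf-w(\Delta r)f
+w(d+w-1)\frac{|n|^2}{r}f\,.
$$
Substituting $\Delta r=-d\rho-rJ$ and $|n|^2=I^2-2r\rho$ gives, for $f$ of
weight $w$,
\begin{equation}\label{conj}
\Delta^{\go}(\sigma^{-w}f)
=I^2\big(\sigma^{1-w}\cD f+w(d+w-1)\sigma^{-w}f\big)\,.
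\end{equation}
This shows in particular that $\cD$ does not depend on $g\in\cc$. For $f$
of integer weight $w$, set
$$
\cR(f):=\res\int_\Sigma I^2\,r^{-w}f\;r^{-d}\mu\,\ext x\,.
$$
Now $r^{-d}\mu\,\Delta^{\go}\phi=\partial_a(r^{2-d}\mu\,g^{ab}\partial_b\phi)$
for any function $\phi$. Its integral over $\Sigma$ is an $r$-derivative,
and so has no residue. Therefore~\eqref{conj} yields
$$
\cR(\cD f)=s(d-1-s)\,\cR(f)\qquad\text{when }w=1-d+s\,.
$$
At weight $1-d$ we have simply
$\cR(f)=\int_\Sigma\Vol(\bar g)\sqrt{I^2}\,f$. The density
$f=-\Tr F^2/(4I^2\tau^\ell)$ has $\cR(f)=v_\ell$ and weight $1-d+p$, where
$p=d-5-\ell$. Applying the last display $p$ times gives
$$
\int_\Sigma\Vol(\bar g)\sqrt{I^2}\,\cD^pf
=v_\ell\prod_{s=1}^ps(d-1-s)=\frac{p!\,(d-2)!}{(\ell+3)!}\,v_\ell\,,
$$
as claimed.
\end{proof}

\begin{remark}\label{sign}
The formula in~\cite[Theorem 1.6]{GLWZ} has $-\cD$ in place of $\cD$. This
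does not affect the energy for odd $d$, and changes only its overall sign
for even $d$. To confirm the sign in~\eqref{Q}, take $d=6$,
$g=\ext r^2+\bar g$ flat and $f=-\frac14\Tr F^2=f_0+rf_1+\cdots$. Then
$v_0=\int_\Sigma f_1$, while $\frac14I.Df|_\Sigma=-f_1$.
\hfill$\blacklozenge$
\end{remark}

\subsection{The Energy and the Obstruction}

\begin{proof}[Proof of Theorem~\ref{gradient}]
We have $\En[A]=\res L$, so~\eqref{residues} gives $\overline{\En}=\cE$.
By~\eqref{resJ} and~\eqref{residues},
$$
\langle\delta\cE(\bar A),\alpha\rangle
=\int_\Sigma\Tr(\bar k^i\alpha_i)\,\mu\,\ext x\,,
$$
and $\mu\,\ext x=\Vol(\bar g)/\sqrt{I^2}$ along $\Sigma$.
\end{proof}

\section{Poincar\'e--Einstein Structures}\label{PEsec}

Let $(M,\cc,\sigma)$ be asymptotically Poincar\'e--Einstein with $d\geq5$.
The $\go$-divergence of an $\cO(r^{d-3})$ symmetric two-tensor is
$\cO(r^{d-2})$, so the contracted Bianchi identity gives
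\begin{equation}\label{Einstein}
I^2=1+\cO(r^{d-1})\,,\qquad Ric^{\go}+(d-1)\go=\cO(r^{d-3})\,.
\end{equation}
We use two standard facts about such metrics; see~\cite{GL},
\cite[Section~2]{Gr} and~\cite{FG}. First, for each metric $\bar g$ in the
boundary conformal class there is a regulator for which $N=1$ near $\Sigma$
and $h|_{r=0}=\bar g$. Second, for this regulator the Taylor coefficients
of $h$ of order at most $d-2$ are universal local expressions in $\bar g$,
those of odd order vanish, and
\begin{equation}\label{FG}
h=\bar g-r^2\bar P+\cO(r^4)\,,\quad\text{so that}\quad
\mu=\sqrt{\det\bar g}\,\big(1-\tfrac12r^2\bar J+\cO(r^4)\big)\,.
\end{equation}
We work with this regulator, and use $\bar g$ to identify vector densities
with one-forms. Then $\overline{\En}=\cE$ and $\bar k=-\delta\cE$. Also
$\delta S=-\bj$, where $S$ is the action~\eqref{action} on
$(\Sigma,\bar g)$.

\begin{proof}[Proof of Theorem~\ref{PE}]
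The polar part of~\eqref{HJ}, which determines $\cE$, involves only the
Taylor coefficients of $h$ of order less than $m$. So $\cE$ and its
gradient are determined by $\bar g$. By Theorems~\ref{exist}
and~\ref{expansion}, $\bar k$ and $\overline{\En}$ do not depend on the
choice of $\bar g$ in its conformal class.

For the same reason, in computing $\cE$ we may replace $h$ by its Taylor
polynomial of degree $m-1$, which is even in $r$. If $d$ is even, $V$ and
$\gamma$ are then even, so the pair $(-W(-r),-\cE)$ also
solves~\eqref{HJ}. Uniqueness in Lemma~\ref{HJlemma} gives $\cE=0$, and
hence $\bar k=0$.

If $d=5$, the leading term of~\eqref{HJ} says that $\cE=S$, so
$\bar k=\bj$. By~\eqref{flow}, $A'(0)=0$, and so
$Q=-\frac14\Tr\bar F^2$.

\smallskip

Now let $d=7$, and put
$K_{ab}:=2\bar P_{[a}{}^c\bar F_{b]c}+\frac12\bar J\bar F_{ab}$. For the
fixed connection $B=\bar A$, Equation~\eqref{FG} gives
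$\mu F^{ij}=\sqrt{\det\bar g}\,(\bar F^{ij}-r^2K^{ij})+\cO(r^4)$. Thus
$V=r^{-3}S+r^{-1}T+\cO(r)$ where, using~\eqref{dV},
$$
T=\frac14\int_\Sigma\Vol(\bar g)\Tr(\bar F^{ab}K_{ab})\,,\qquad
(\delta T)_b=\bar\nabla^aK_{ab}\,.
$$
As $\gamma^{-1}=r^3({\rm Id}+\cO(r^2))$, the coefficients of $r^{-3}$ and
$r^{-1}$ in~\eqref{HJ} read
\begin{equation}\label{seven}
W_{-2}=-\tfrac12S\,,\qquad \cE=T-\tfrac18\langle\bj,\bj\rangle\,.
\end{equation}
The linearization of $\bj_b$ in the direction $\alpha$ is
$2\bar\nabla^a\bar\nabla_{[a}\alpha_{b]}+[\alpha^a,\bar F_{ab}]$. This
operator is $-H_S$, so it is symmetric. Hence
$$
\bar k_b=-(\delta\cE)_b=-\bar\nabla^aK_{ab}
+\tfrac14\big(2\bar\nabla^a\bar\nabla_{[a}\bj_{b]}
+[\bj^a,\bar F_{ab}]\big)\,,
$$
which is the stated current.

It remains to find the density $Q$. By~\eqref{flow} and~\eqref{seven},
$A=\bar A+\frac14r^2\bj+\cO(r^3)$. Thus
$f:=\Tr F^2=\Tr(2h^{ij}A_i'A_j'+F_{ij}F^{ij})$ equals
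$f_0+r^2f_2+\cO(r^3)$, with
$$
f_0=\Tr\bar F^2\,,\qquad
f_2=\Tr\big(\tfrac12\bj^{\,2}+\bar F^{ab}\bar\nabla_{[a}\bj_{b]}
-2\bar F^{ab}\bar P_a{}^c\bar F_{bc}\big)\,.
$$
Since $|n|=1$, Equation~\eqref{Einstein} gives $\rho=\cO(r^5)$. Together
with $\Delta r=\mu'/\mu=-r\bar J+\cO(r^3)$, this implies
$J|_\Sigma=\bar J$. So~\eqref{ID} at weight $-4$ gives
$$
I.Df=-r\big(8f_2+(\bar\Delta-4\bar J)f_0\big)+\cO(r^2)\,.
$$
At weight $-5$, the operator $I.D$ restricts to $-5\partial_r$
along~$\Sigma$. The factors $I^2=1+\cO(r^6)$ in~\eqref{Q} do not
contribute, and therefore
$$
Q=-\tfrac1{160}\,(I.D)^2f\big|_\Sigma
=-\tfrac1{32}(\bar\Delta-4\bar J)f_0-\tfrac14f_2\,,
$$
which is the stated density.
\end{proof}

\begin{remark}
Only a collar of $\Sigma$ has been used. Every closed conformal manifold of
even dimension at least four is the conformal infinity of a collar metric
obeying~\eqref{Einstein}; see~\cite{FG,GH}. So the theorems equip each such
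manifold with a conformally invariant energy $\overline{\En}$, whose
Euler--Lagrange equation is the higher Yang--Mills equation $\bar k=0$.
Equation~\eqref{HJ} computes this energy without extending the connection
off~$\Sigma$.
\hfill$\blacklozenge$
\end{remark}

\end{document}
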